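\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The coding advantage of undirected multicast\\with two receivers is $12/11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{coding advantage} of an undirected network is the factor by which network coding increases its multicast rate over routing along Steiner trees. It equals $1$ for a single receiver. To the best of our knowledge, its worst case value has not been determined for any larger number of receivers.

We settle the case of two receivers. There the advantage is at most $\frac{12}{11}$, which improves the bound $\frac43$ and matches a lower bound that follows from work of Vicari. The proof maps each vertex to its three Gromov products with respect to the terminals, and extends the optimal rounding of the three-terminal Multiway Cut relaxation to all points that can arise in this way. As a consequence, Steiner tree packing achieves at least $\frac{11}{12}$ of the secret key capacity of three parties in a pairwise independent network with any number of helpers. This fraction is best possible.

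\medskip\noindent\textbf{Keywords:} Network Coding $\cdot$ Steiner Tree Packing $\cdot$ Secret Key Capacity
\end{abstract}

\section{Introduction}

An \emph{undirected multicast network} $N=(G,u,R)$ consists of a connected graph $G=(V,E)$, capacities $u:E\to\mathbb R_{>0}$ and terminals $R=\{t_1,\dots,t_k\}\subseteq V$. The \emph{source} $t_1$ wants to send the same information to all \emph{receivers} $t_2,\dots,t_k$. The capacity of an edge can be divided arbitrarily between its two directions.

If vertices may only copy and forward, the information travels along \emph{Steiner trees}, i.e.\ trees in $G$ containing $R$. The best rate is then the \emph{routing rate}
\[
\pi(N):=\max\Big\{\sum_T y_T \;:\; y\ge0,\ \sum_{T\ni e}y_T\le u(e)\text{ for all }e\in E\Big\},
\]
where $T$ ranges over the Steiner trees. If vertices may also encode, a directed network supports a rate exactly when it admits a flow of that value to each receiver separately \cite{ACLY}. The best rate over all divisions of the capacities is the \emph{coding rate} $\chi(N)$. We call $\chi(N)/\pi(N)$ the \emph{coding advantage} of $N$.

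Li, Li and Lau \cite{LLL} proved that the coding advantage is at most $2$, and that it is $1$ if $k=2$ or $R=V$. Agarwal and Charikar \cite{AC} showed that its supremum equals the integrality gap of the bidirected cut relaxation for Steiner trees. This gap is now known to be smaller than $2$ \cite{BGT,PT}, but its value is open.

Coding already helps with two receivers, as the undirected butterfly network shows. For this case, Kriesell's packing theorem for three terminals \cite{Kriesell} yields the upper bound $\frac43$; see also Al-Bashabsheh and Yonga\c{c}o\u{g}lu \cite{AY}. On the other side, Vicari \cite{Vicari} constructed three-terminal instances whose integrality gaps tend to $\frac{12}{11}$. He also observed that their planar duals are worst case instances for the simplex relaxation of three-terminal Multiway Cut, whose gap is $\frac{12}{11}$ \cite{CCT,KKSTY}. That duality requires a planar network with all terminals on one face, so it gives no upper bound for general networks.

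\subsection{Our contributions}

\begin{theorem}\label{thm:main}
Every undirected multicast network $N$ with two receivers satisfies
\[
\chi(N)\le\frac{12}{11}\cdot\pi(N).
\]
The constant cannot be decreased.
\end{theorem}

The new part is the upper bound. We derive it from an inequality about edge lengths. For $c:E\to\mathbb R_{\ge0}$ let $d$ be the shortest path distance, let $S(c)$ be the minimum length of a Steiner tree, and let
\[
P(c):=d(t_1,t_2)+d(t_1,t_3)+d(t_2,t_3).
\]

\begin{theorem}\label{thm:cost}
Let $N$ have two receivers. Then for all $c:E\to\mathbb R_{\ge0}$:
\[
\sum_{e\in E}c(e)\,u(e)\ \ge\ \chi(N)\cdot\Big(\frac23\,S(c)+\frac16\,P(c)\Big)\ \ge\ \frac{11}{12}\cdot\chi(N)\cdot S(c).
\]
\end{theorem}

Hence coding also saves at most one twelfth of the cost of sending at a given rate.

A second consequence concerns the \emph{pairwise independent network} model. Here the two ends of each edge $e$ share $u(e)$ independent random bits per round. The vertices in $R$ want to agree on a secret key by public discussion, and all other vertices act as helpers. Nitinawarat and Narayan \cite{NN} showed that packing Steiner trees yields a perfect key at rate $\pi(N)$, and that this is at least half of the capacity.

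\begin{corollary}\label{cor:key}
For three parties and any number of helpers, Steiner tree packing achieves at least $\frac{11}{12}$ of the perfect secret key capacity. The constant cannot be increased.
\end{corollary}

Our proof builds on two known tools. One is the view of dual solutions as maps into a simplex, due to Chakrabarty, Devanur and Vazirani \cite{CDV}. The other is the combination of ball cuts and corner cuts with which Karger et al.\ \cite{KKSTY} round three-terminal Multiway Cut. These cuts are defined on a triangle, whereas the distances to three terminals in a graph fill a three-dimensional region. We extend the cuts to this region and show that the additional direction causes no loss.

In Section~\ref{sec:potentials} we reduce Theorem~\ref{thm:cost} to the construction of a single map, which is carried out in Section~\ref{sec:upper}. Section~\ref{sec:lower} treats the matching networks, and Section~\ref{sec:key} proves Corollary~\ref{cor:key}.

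\subsection{Preliminaries}

From now on $k=3$ is fixed, and we use $i,j,k$ as indices with $\{i,j,k\}=\{1,2,3\}$. We write $e_1,e_2,e_3$ for the unit vectors of $\mathbb R^3$, $\mathbf 1:=e_1+e_2+e_3$ and $a^+:=\max\{a,0\}$. A function applied to a set denotes the sum of its values.

An \emph{orientation} of $N$ assigns to each edge $\{v,w\}$ two values $f(v,w),f(w,v)\ge0$ with sum $u(\{v,w\})$. Thus $\chi(N)$ is the largest $h$ for which there are an orientation $f$ and, for $j=2,3$, a flow $g_j\le f$ of value $h$ from $t_1$ to $t_j$.

By LP duality,
\begin{equation}\label{eq:dual}
\pi(N)=\min\Big\{\sum_{e\in E}c(e)\,u(e)\;:\;c\ge0,\ S(c)\ge1\Big\}.
\end{equation}
A tree containing three terminals has a vertex whose paths to them are edge-disjoint. Conversely, three paths from one vertex to the terminals contain a Steiner tree. Therefore
\begin{equation}\label{eq:star}
S(c)=\min_{v\in V}\ \sum_{i=1}^3 d(v,t_i).
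\end{equation}
Averaging over the choices $v=t_1,t_2,t_3$ gives $S(c)\le\frac23P(c)$. This is equivalent to the second inequality of Theorem~\ref{thm:cost}.

\section{Potentials and Gromov products}\label{sec:potentials}

In this section and the next we fix $N$ and $c$, and abbreviate $S(c)$ and $P(c)$ to $S$ and $P$.

\subsection{Potentials}

The following notion is the three-terminal form of the simplex embeddings in \cite{CDV}.

\begin{definition}
A \textbf{potential} is a map $p:V\to\mathbb R^3$ such that $p_1+p_2+p_3$ equals a constant $\sigma$ and
\[
\|p(v)-p(w)\|_\infty\le c(\{v,w\})\qquad\text{for all }\{v,w\}\in E.
\]
Its \textbf{value} is $\operatorname{val}(p):=\sum_i p_i(t_i)-\sigma$.
\end{definition}

\begin{lemma}\label{lem:weak}
Every potential satisfies $\chi(N)\cdot\operatorname{val}(p)\le\sum_{e\in E}c(e)\,u(e)$.
\end{lemma}

\begin{proof}
Let $f,g_2,g_3$ attain $\chi(N)$. For an arc $a=(v,w)$ put $\Delta_i(a):=p_i(w)-p_i(v)$. Since $\Delta_2+\Delta_3=-\Delta_1$, we have
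\[
\Delta_2(a)^++\Delta_3(a)^+=\max\{0,\ \Delta_2(a),\ \Delta_3(a),\ -\Delta_1(a)\}\le c(\{v,w\}).
\]
Flow conservation now gives
\begin{align*}
\chi(N)\cdot\operatorname{val}(p)
&=\chi(N)\sum_{j=2}^3\big(p_j(t_j)-p_j(t_1)\big)
=\sum_{j=2}^3\sum_a g_j(a)\,\Delta_j(a)\\
&\le\sum_a f(a)\big(\Delta_2(a)^++\Delta_3(a)^+\big)
\le\sum_{e\in E}c(e)\,u(e).\qedhere
\end{align*}
\end{proof}

\subsection{Gromov products}

For $v\in V$ define $x(v)\in\mathbb R^3$ by
\[
x_i(v):=\tfrac12\big(d(v,t_j)+d(v,t_k)-d(t_j,t_k)\big).
\]
Furthermore, let
\[
s:=S-\frac P2,\qquad
D_s:=\{x\in\mathbb R^3_{\ge0}:x_1+x_2+x_3\ge s\},\qquad
K:=\operatorname{conv}\{\pm e_1,\pm e_2,\pm e_3,\pm\mathbf 1\}.
\]

\begin{lemma}\label{lem:gromov}
We have $s\ge0$, and the following statements hold.
\begin{enumerate}
\item[a)] $x(v)\in D_s$ for all $v\in V$.
\item[b)] $x(t_i)=\ell_ie_i$ for numbers $\ell_i\ge s$ with $\ell_1+\ell_2+\ell_3=\frac P2$.
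\item[c)] $x(w)-x(v)\in c(\{v,w\})\cdot K$ for all $\{v,w\}\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle inequality gives $x(v)\ge0$. Moreover $\sum_ix_i(v)=\sum_id(v,t_i)-\frac P2$, and by \eqref{eq:star} the minimum of this expression is $s$. This proves $s\ge0$ and a).

Substituting $v=t_i$ gives $x_j(t_i)=x_k(t_i)=0$ and
\[
\ell_i=\tfrac12\big(d(t_i,t_j)+d(t_i,t_k)-d(t_j,t_k)\big).
\]
These three numbers sum to $\frac P2$, and a) implies $\ell_i\ge s$.

Along an edge $\{v,w\}$, the vector of the three terminal distances changes by an element of $c(\{v,w\})\cdot[-1,1]^3$. The linear part of the formula for $x$ sends $\mathbf 1$ to $\mathbf 1$ and $\mathbf 1-2e_i$ to $e_i$. Up to sign these are all vertices of the cube, so the cube is mapped onto $K$.
\end{proof}

It therefore suffices to find a suitable map on $D_s$ whose derivatives are bounded in the four directions $e_1,e_2,e_3$ and $\mathbf 1$.

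\section{An upper bound on the coding advantage}\label{sec:upper}

We construct the map for $s=3$. Let $\Gamma$ be the boundary of the triangle with vertices
\[
(2,1,0),\qquad(0,2,1),\qquad(1,0,2),
\]
and let $\theta$ be a uniformly random point of $\Gamma$. Along the three sides of $\Gamma$, a fixed coordinate $\theta_j$ runs through $[0,2]$, $[0,1]$ and $[1,2]$, in some order. The first of these sides contributes $\frac16$ to the density of $\theta_j$, and the other two contribute $\frac13$ on their ranges. Hence:

\begin{itemize}
\item[$(*)$] The coordinate $\theta_j$ has density $\frac12$ on $[0,2]$. Conditioned on $\theta_j=\tau$ with $\tau\in(0,2)\setminus\{1\}$, the point $\theta$ takes two values, with probabilities $\frac13$ and $\frac23$.
\end{itemize}

For $x\in D_3$ let $A(x):=\{i:\theta_i\le x_i\}$. This random set is never empty, because $\sum_i\theta_i=3\le\sum_ix_i$.

\begin{definition}
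We define $\Phi:D_3\to\mathbb R^3$ by
\[
\Phi(x):=4\cdot\mathbb E\bigg[\frac1{|A(x)|}\sum_{i\in A(x)}e_i\bigg]
+\sum_{j=1}^3(x_j-2)^+\cdot\Big(\frac32e_j-\frac12\mathbf 1\Big).
\]
\end{definition}

The two terms play the roles of the ball cuts and the corner cuts of \cite{KKSTY}. The coordinates of $\Phi$ always sum to $4$. For $\ell\ge3$ we have $A(\ell e_i)=\{i\}$ almost surely, and therefore
\begin{equation}\label{eq:terminal}
\Phi_i(\ell e_i)=4+(\ell-2)=\ell+2.
\end{equation}

Parametrize a side of $\Gamma$ affinely. Each condition $\theta_i\le x_i$ then describes a half-line of parameters whose endpoint is affine in $x_i$. So $\Phi$ is continuous and piecewise affine.

We call an interior point $x$ of $D_3$ \emph{generic} if none of its coordinates is $1$ or $2$, and no point of $\Gamma$ agrees with it in two coordinates. The remaining points lie in finitely many planes, and $\Phi$ is affine near every generic point.

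\begin{lemma}\label{lem:axes}
Let $x$ be generic. If $x_j>2$, then $\partial_j\Phi_j=1$ and $\partial_j\Phi_i=-\frac12$ for $i\ne j$. If $x_j<2$, define
\[
\alpha_{ji}:=\Pr\big[A(x)=\{j,i\}\mid\theta_j=x_j\big],\qquad
\beta_j:=\Pr\big[A(x)=\{1,2,3\}\mid\theta_j=x_j\big].
\]
Then $\alpha_{ji}+\alpha_{jk}+\beta_j=1$ and
\[
\partial_j\Phi_j=1-\frac{\beta_j}3,\qquad
\partial_j\Phi_i=-\alpha_{ji}-\frac{\beta_j}3.
\]
In both cases $\frac23\le\partial_j\Phi_j\le1$ and $-1\le\partial_j\Phi_i\le0$.
\end{lemma}

\begin{proof}
For $x_j>2$ only the second term of $\Phi$ varies with $x_j$, and the claim is immediate. For $x_j<2$ only the first term varies.

If $\theta_j=x_j$, then $\theta_i+\theta_k=3-x_j<x_i+x_k$. So $A(x)$ contains $i$ or $k$, which shows $\alpha_{ji}+\alpha_{jk}+\beta_j=1$. When $x_j$ passes $\theta_j$, the index $j$ joins $A(x)$. If it joins $\{i\}$, the vector inside the expectation changes by $\frac12(e_j-e_i)$. If it joins $\{i,k\}$, the change is $\frac13e_j-\frac16(e_i+e_k)$. Multiplying by the factor $4$ and the density $\frac12$, we obtain
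\[
\partial_j\Phi=\alpha_{ji}(e_j-e_i)+\alpha_{jk}(e_j-e_k)
+\beta_j\Big(\frac23e_j-\frac13e_i-\frac13e_k\Big).\qedhere
\]
\end{proof}

This settles the three coordinate directions. In direction $\mathbf 1$, the bounds of Lemma~\ref{lem:axes} still allow a derivative of $\frac23-1-1=-\frac43$. We rule this out using that $\Gamma$ is a closed curve.

\begin{lemma}\label{lem:diagonal}
At every generic point, $\big|\partial_1\Phi_i+\partial_2\Phi_i+\partial_3\Phi_i\big|\le1$ for each $i$.
\end{lemma}

\begin{proof}
Denote the sum by $m$. Lemma~\ref{lem:axes} gives $m\le1$. It also gives $m\ge-1$ if $\partial_i\Phi_i=1$. If $x_j>2$ for some $j\ne i$, it gives $m\ge\frac23-\frac12-1>-1$.

So we may assume that all coordinates of $x$ are smaller than $2$ and that $\beta_i>0$. Substituting $\alpha_{ji}=1-\alpha_{jk}-\beta_j$ and $\alpha_{ki}=1-\alpha_{kj}-\beta_k$, we compute
\begin{align*}
m&=-1-\frac{\beta_i}3+\Big(\alpha_{jk}+\frac23\beta_j\Big)+\Big(\alpha_{kj}+\frac23\beta_k\Big)\\
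&\ge-\frac43+\frac23\,q,\qquad\text{where }q:=(\alpha_{jk}+\beta_j)+(\alpha_{kj}+\beta_k).
\end{align*}
By definition,
\[
q=\Pr[\theta_k\le x_k\mid\theta_j=x_j]+\Pr[\theta_j\le x_j\mid\theta_k=x_k].
\]

Consider the open set $Q:=\{z\in\mathbb R^3:z_j<x_j,\ z_k<x_k\}$. Since $\beta_i>0$ and $x$ is generic, $\Gamma$ has a point in $Q$. The vertex of $\Gamma$ whose $j$-th coordinate is $2$ lies outside the closure of $Q$. Both arcs of $\Gamma$ between these two points meet the boundary of $Q$, so $\Gamma$ has two distinct points on this boundary. Each of them satisfies either $z_j=x_j$ and $z_k<x_k$, or $z_k=x_k$ and $z_j<x_j$. By $(*)$ each contributes at least $\frac13$ to $q$. Hence $q\ge\frac23$ and $m\ge-\frac89$.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
If $x,x'\in D_3$ and $x'-x\in\gamma K$ with $\gamma\ge0$, then $\|\Phi(x')-\Phi(x)\|_\infty\le\gamma$.
\end{lemma}

\begin{proof}
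By Lemmas~\ref{lem:axes} and~\ref{lem:diagonal}, the Jacobian $J$ at a generic point satisfies $\|Jz\|_\infty\le1$ for all vertices $z$ of $K$, and hence for all $z\in K$. Translate the segment from $x$ to $x'$ by a small positive vector, chosen such that the segment lies in none of the exceptional planes. It stays in $D_3$ and contains only finitely many points that are not generic. Integrating along it proves the bound for its endpoints. Now let the translation tend to zero and use the continuity of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Note that $\frac23S+\frac16P=\frac P2+\frac23s$. By Lemma~\ref{lem:weak} it suffices to find a potential of this value.

Assume $s>0$. The claim is invariant under scaling $c$, so we may take $s=3$. By Lemmas~\ref{lem:gromov} and~\ref{lem:lipschitz}, the map $p(v):=\Phi(x(v))$ is a potential with $\sigma=4$. With \eqref{eq:terminal} we obtain
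\[
\operatorname{val}(p)=\sum_{i=1}^3(\ell_i+2)-4=\frac P2+2=\frac P2+\frac23s.
\]

Assume $s=0$, and put $p_i(v):=x_i(v)-\frac12\big(x_j(v)+x_k(v)\big)$. The underlying linear map sends $K$ into $[-1,1]^3$. So $p$ is a potential with $\sigma=0$, and its value is $\sum_i\ell_i=\frac P2$.
\end{proof}

Applying Theorem~\ref{thm:cost} to an optimal $c$ in \eqref{eq:dual} proves the upper bound of Theorem~\ref{thm:main}.

\section{Networks matching the upper bound}\label{sec:lower}

The following networks are the two-dimensional simplified simplex instances of Vicari \cite{Vicari}, with his fractional solution scaled to integral capacities and vertices of degree two suppressed. For completeness we verify their rates by explicit flows.

\begin{definition}
Let $n\ge1$. The network $N_n$ has the terminals $t_i:=3n\cdot e_i$ and two further classes of vertices:
\[
L:=\Big\{a\in\{0,\dots,2n\}^3:\sum_ia_i=3n\Big\},\qquad
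U:=\Big\{b\in\{1,\dots,2n\}^3:\sum_ib_i=3n+1\Big\}.
\]
Its edges are:
\begin{itemize}
\item \textbf{inner edges} $\{b,b-e_i\}$ for $b\in U$ and $i\in\{1,2,3\}$, of capacity $1$;
\item \textbf{side edges} $\{a,a+e_j-e_k\}\subseteq L$ with $a_i=0$, of capacity $n+1$;
\item \textbf{terminal edges} $\{t_i,a\}$ for $a\in L$ with $a_i=2n$, of capacity $n+1$ if $a$ has a zero coordinate and of capacity $1$ otherwise.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:routing}
$\pi(N_n)\le\frac{11n+4}4$.
\end{lemma}

\begin{proof}
Let $c(\{v,w\}):=\|v-w\|_1$. Every vertex $v$ satisfies
\[
\sum_i\|v-t_i\|_1=\|v\|_1+9n\ge12n,
\]
so $S(c)\ge12n$ by \eqref{eq:star}.

We have $|U|=\binom{3n}2-3\binom n2=3n^2$, which gives $9n^2$ inner edges of length $1$. There are $3n$ side edges of length $2$. The edges at each terminal have length $2n$ and total capacity $3n+1$. Hence
\[
\sum_ec(e)\,u(e)=9n^2+6n(n+1)+6n(3n+1)=33n^2+12n,
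\]
and \eqref{eq:dual} applied to $c/(12n)$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:coding}
$\chi(N_n)\ge3n+1$.
\end{lemma}

\begin{proof}
For $1\le r\le2n$ let $W_r$ be the path that visits all $a\in L$ with $a_3=r$ by steps
\[
a\ \to\ a+e_2\ \to\ a+e_2-e_1.
\]
These paths consist of inner edges and are pairwise disjoint. We compose $g_2$ as follows.
\begin{itemize}
\item Send $n+1$ units from $t_1$ to $(2n,n,0)$, along the side $a_3=0$ to $(n,2n,0)$, and on to $t_2$.
\item For $1\le r<n$, send one unit from $t_1$ to $(2n,n-r,r)$, along $W_r$ to $(n-r,2n,r)$, and on to $t_2$.
\item For $n\le r\le2n$, send one unit from $t_1$ to $(2n,0,n)$ and along the side $a_2=0$ to $(3n-r,0,r)$. Continue along $W_r$ to $(0,3n-r,r)$, along the side $a_1=0$ to $(0,2n,n)$, and on to $t_2$.
\end{itemize}
This flow has value $3n+1$ and respects the capacities. Let $g_3$ arise from $g_2$ by exchanging the coordinates $2$ and $3$.

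Outside the side $a_1=0$, every edge used by both flows is traversed by both in the direction of decreasing first coordinate. So each edge outside this side can be oriented entirely in one direction. On the side $a_1=0$, consider the edge between $a_3=r$ and $a_3=r+1$. It carries $2n-r$ units of $g_2$ in one direction and $r-n+1$ units of $g_3$ in the other. These amounts add up to its capacity $n+1$. Hence one orientation dominates both flows.
\end{proof}

By Lemmas~\ref{lem:routing} and~\ref{lem:coding}, the coding advantage of $N_n$ is at least $\frac{12n+4}{11n+4}$. This tends to $\frac{12}{11}$ and completes the proof of Theorem~\ref{thm:main}.

\section{Relation to secret key agreement}\label{sec:key}

Let $E[B]$ denote the set of edges with both ends in $B$. By \cite{NN}, the perfect secret key capacity of a pairwise independent network is
\[
C(N)=u(E)-\min\big\{\rho(V):\ \rho(B)\ge u(E[B])\text{ for all }B\subseteq V\text{ with }R\not\subseteq B\big\},
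\]
where $\rho$ ranges over $\mathbb R^V$. Corollary~\ref{cor:key} follows from Theorem~\ref{thm:main} and the next identity. It is a capacitated form of the known equivalence between bidirected and subtour formulations \cite{GM}, and we include a proof for completeness.

\begin{lemma}
$C(N)=\chi(N)$.
\end{lemma}

\begin{proof}
For an orientation $f$ let $o(v)$ be the total value on the arcs leaving $v$. The arcs leaving a set $B$ then have total value $o(B)-u(E[B])$. If $f$ attains $\chi(N)$, lowering $o(t_1)$ by $\chi(N)$ therefore gives a feasible $\rho$. Hence $C(N)\ge\chi(N)$.

Conversely, let $\rho$ be optimal, and let $\iota(X)$ be the total capacity of the edges meeting $X$. We claim that $\rho(X)\le\iota(X)$ for all $X\subseteq V$. Otherwise take an inclusion-minimal violating set $X$. Let $B$ be a set with $R\not\subseteq B$ that meets $X$. By minimality $\rho(X\setminus B)\le\iota(X\setminus B)$, so
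\[
\rho(B\cap X)>\iota(X)-\iota(X\setminus B)\ge u(E[B])-u(E[B\setminus X]).
\]
Adding $\rho(B\setminus X)\ge u(E[B\setminus X])$ shows that the constraint for $B$ is slack. Thus $\rho$ can be lowered at a vertex of $X$, contradicting optimality.

Now obtain $o$ from $\rho$ by adding $C(N)$ at $t_1$. Then $o(V)=u(E)$ and $o(B)\ge u(E[B])$ for all $B$. For $R\not\subseteq B$ this is feasibility of $\rho$, and for $R\subseteq B$ it is the claim with $X=V\setminus B$. By the fractional form of Hakimi's theorem \cite{Hakimi}, these conditions imply that some orientation has out-values $o$. In this orientation, every set containing $t_1$ and missing a receiver is left by value at least $C(N)$. The max-flow min-cut theorem gives $\chi(N)\ge C(N)$.
\end{proof}

\section{Final remarks}

The first inequality of Theorem~\ref{thm:cost} is sharp beyond the networks $N_n$. Move a terminal to a new pendant vertex, attached by an edge of length $\lambda$ and capacity $\chi(N)$. Then $S$ grows by $\lambda$ and $P$ by $2\lambda$, so both sides of the inequality grow by $\chi(N)\cdot\lambda$.

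Our result is limited to two receivers. The argument depends on \eqref{eq:star}, which expresses the optimal Steiner tree through the distances from a single vertex. With three receivers an optimal tree may have two branching vertices. The exact coding advantage in that case remains open, as does its supremum over any number of receivers.

\begin{thebibliography}{99}\small
\bibitem{AC} A.~Agarwal and M.~Charikar. On the advantage of network coding for improving network throughput. \emph{IEEE Information Theory Workshop}, 2004.
\bibitem{ACLY} R.~Ahlswede, N.~Cai, S.-Y.~R.~Li and R.~W.~Yeung. Network information flow. \emph{IEEE Trans.\ Inform.\ Theory} 46, 2000.
\bibitem{AY} A.~Al-Bashabsheh and A.~Yonga\c{c}o\u{g}lu. On the capacity bounds of undirected networks. Preprint, 2008.
\bibitem{BGT} J.~Byrka, F.~Grandoni and V.~Traub. The bidirected cut relaxation for Steiner tree has integrality gap smaller than 2. \emph{FOCS}, 2024.
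\bibitem{CDV} D.~Chakrabarty, N.~R.~Devanur and V.~V.~Vazirani. New geometry-inspired relaxations and algorithms for the metric Steiner tree problem. \emph{Math.\ Program.} 130, 2011.
\bibitem{CCT} K.~K.~H.~Cheung, W.~H.~Cunningham and L.~Tang. Optimal 3-terminal cuts and linear programming. \emph{Math.\ Program.} 106, 2006.
\bibitem{GM} M.~X.~Goemans and Y.-S.~Myung. A catalog of Steiner tree formulations. \emph{Networks} 23, 1993.
\bibitem{Hakimi} S.~L.~Hakimi. On the degrees of the vertices of a directed graph. \emph{J.\ Franklin Inst.} 279, 1965.
\bibitem{KKSTY} D.~R.~Karger, P.~Klein, C.~Stein, M.~Thorup and N.~E.~Young. Rounding algorithms for a geometric embedding of minimum multiway cut. \emph{Math.\ Oper.\ Res.} 29, 2004.
\bibitem{Kriesell} M.~Kriesell. Edge-disjoint trees containing some given vertices in a graph. \emph{J.\ Combin.\ Theory Ser.\ B} 88, 2003.
\bibitem{LLL} Z.~Li, B.~Li and L.~C.~Lau. A constant bound on throughput improvement of multicast network coding in undirected networks. \emph{IEEE Trans.\ Inform.\ Theory} 55, 2009.
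\bibitem{NN} S.~Nitinawarat and P.~Narayan. Perfect omniscience, perfect secrecy, and Steiner tree packing. \emph{IEEE Trans.\ Inform.\ Theory} 56, 2010.
\bibitem{PT} P.~Paschmanns and V.~Traub. The bidirected cut relaxation for Steiner tree: better integrality gap bounds and the limits of moat growing. arXiv:2602.19879, 2026.
\bibitem{Vicari} R.~Vicari. Simplex based Steiner tree instances yield large integrality gaps for the bidirected cut relaxation. arXiv preprint, 2020.
\end{thebibliography}

\end{document}
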